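# A short proof of the Pytlik–Szwarc theorem on radial convolution operators of weak type (2,2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pytlik and Szwarc characterized the nonnegative radial functions on a free group whose convolution operators are of weak type (2,2). We give a short proof, with slightly better constants. We cut the operator into pieces with constant row and column sums, and read both the upper and the lower bound from these sums. The same computation gives the exact operator norm, and the restricted weak type (2,2) and weak type $(p,p)$ theorems of Pytlik and Szwarc.

## 1. Introduction

Let $G$ be the free group on $k\ge2$ generators, and put $q=2k-1\ge3$. Let $\chi_n$ be the indicator function of the words of length $n$. For a radial function $f=\sum_{n\ge0}f_n\chi_n$, write $\lambda(f)g=f*g$ and

$$A(f)=\sum_{n,m\ge0}|f_n||f_m|\,q^{(n+m)/2}\bigl(1+\min(n,m)\bigr).$$

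Throughout, $E$ is a finite nonempty subset of $G$, and $p'$ is the exponent conjugate to $p$. Weak $L^p$ carries the norm

$$\|u\|_{p,\infty}=\sup_E|E|^{-1/p'}\sum_{x\in E}|u(x)|.$$

Let $W(f)\in[0,\infty]$ be the norm of $\lambda(f)\colon L^2\to L^{2,\infty}$. For $f\ge0$ this is the normalization used in [PS]; see (1) below.

**Theorem 1.** *For every radial $f$,*

$$W(f)^2\le(2+\sqrt3)\,A(f).$$

*If $f\ge0$, then also $W(f)^2\ge\frac29A(f)$. In particular, for $f\ge0$ the operator $\lambda(f)$ is of weak type $(2,2)$ if and only if $A(f)<\infty$.*

This is the main theorem of Pytlik and Szwarc [PS, Theorem 1], who have the constants $4$ and $\frac16$. References to [PS] are to the arXiv version. Its statement of the theorem prints $q^{-(n+m)/2}$ in $A(f)$. This is a misprint: the proof there has the positive exponent, and $W(\chi_n)^2\ge\|\chi_n\|_2^2\ge q^n$.

### Previous work

Szwarc [S] showed that free groups have convolution operators of weak type (2,2) that are not of strong type (2,2). The only proof of the full characterization that I know is the one in [PS]. After reducing by duality to indicator functions, it has four parts:

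1. It expands $f*f$ by the product formula for $\chi_n*\chi_m$.
2. It proves a separate lemma, $\langle\chi_l*1_E,1_E\rangle\le2q^{\lfloor l/2\rfloor}|E|$, by counting cancellations.
3. For the lower bound, it applies the product formula again to large spheres and rearranges a triple sum with parity constraints.
4. It treats even and odd radii separately, and recombines them using positive definiteness of the matrix $1+\min(n,m)$.

For radial $f\ge0$, the same paper proves two more characterizations. Restricted weak type (2,2) is equivalent to $f\in L^{2,1}$; this needs a second counting argument. For $1<p<2$, weak type $(p,p)$ is equivalent to $f\in L^{p,p'}$; this needs multilinear interpolation. Sufficiency in these two results also follows from the Kunze–Stein theorems of Veca [V] and of Cowling, Meda and Setti [CMS], respectively.

### What is new

Our proof replaces the four parts above by the computation of one row sum. It never convolves two radial functions, and it does not split into cases by parity. The upper bound is the inequality $\langle u,v\rangle\le\|u\|_1\|v\|_\infty$, applied to pairs of pieces of the operator. The lower bound uses one test set on which all the row sums are attained. The complete proof is Section 2, which quotes no outside result.

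Section 3 is not needed for Theorem 1. It shows that the argument gives an exact formula for $W(f)$. It also characterizes boundedness from $L^{p,s}$ to $L^{p,\infty}$ for $1<p\le2$ and all $s$. This recovers the other two characterizations in [PS] and corrects the conjecture that ends that paper. To my knowledge, the exact formula and the case $p=2$, $1<s<2$ are new.

The duality step and the idea of testing on spheres come from [PS]. Orienting a tree towards an end is classical, and the sequence $b$ below is the Abel transform of $f$; see [CMS]. Ionescu [I] and Veca [V] used horocyclic coordinates for restricted weak type estimates. Naor and Tao [NT, Lemma 5.1] proved such an estimate by counting pairs of vertices generation by generation, and our count is of the same kind.

## 2. Proof of Theorem 1

Since $|f*g|\le|f|*|g|$, we may assume $f\ge0$. The distance $|xy^{-1}|$ makes $G$ a tree in which every vertex has $q+1$ neighbours. The operator $T=\lambda(f)$ is the symmetric nonnegative matrix whose $(x,y)$ entry is $f_n$ when $x$ and $y$ are at distance $n$. Hence

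$$W(f)=\sup_E\ \sup_{g\ge0,\ \|g\|_2\le1}\frac{\langle g,T1_E\rangle}{|E|^{1/2}}=\sup_E\frac{\|T1_E\|_2}{|E|^{1/2}}.\tag{1}$$

By monotone convergence, we may also assume that $f_n=0$ for all $n$ greater than some $N$. Put

$$a_n=q^{n/2}f_n,\qquad b_d=a_{|d|}+\Bigl(1-\frac1q\Bigr)\bigl(a_{|d|+2}+a_{|d|+4}+\cdots\bigr)\quad(d\in\mathbb Z).$$

**The row sums.** Hang the tree from one of its ends, so that each vertex has one parent above it and $q$ children below it. Number the generations by $h\colon G\to\mathbb Z$, with $h(\text{child})=h(\text{parent})+1$. Write $T=\sum_{|d|\le N}T_d$, where $T_d$ keeps the entries $(x,y)$ of $T$ with $h(x)-h(y)=d$.

The path from $x$ to $y$ goes $i$ steps up and then $j$ steps down, where $i-j=d$. Its length $n=i+j$ is one of $|d|,|d|+2,\dots$. Fix $x$, $d$ and $n$. If $n=|d|$, the path does not turn, and there are $q^j$ choices of $y$. Otherwise there are $(1-1/q)q^j$ choices, because the first step down cannot undo the last step up. Since $q^jf_n=q^{-d/2}a_n$, every row of $T_d$ has sum $q^{-d/2}b_d$. The transpose of $T_d$ is $T_{-d}$, so every column of $T_d$ has sum $q^{d/2}b_d$. Therefore

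$$\|T_d1_E\|_\infty\le q^{-d/2}b_d,\qquad\|T_d1_E\|_1=q^{d/2}b_d\,|E|.\tag{2}$$

**Upper bound.** In $\langle T_d1_E,T_e1_E\rangle$, take the $\ell^1$ norm of the factor with the smaller index and the $\ell^\infty$ norm of the other. By (2) and $b_db_e\le\frac12(b_d^2+b_e^2)$,

$$\frac{\|T1_E\|_2^2}{|E|}\le\sum_{d,e}q^{-|d-e|/2}\,b_db_e\le\frac{\sqrt q+1}{\sqrt q-1}\sum_db_d^2\le(2+\sqrt3)\sum_db_d^2.\tag{3}$$

**Lower bound.** Fix a vertex $o$, and let $E_m$ be the set of its $q^m$ descendants $m$ generations below it. Let $|d|\le N$ and $x\in E_{N+d}$. If the $(x,y)$ entry of $T_d$ is nonzero, the path from $x$ to $y$ climbs $i=j+d\le N+d$ steps. So it does not climb above $o$, and $y\in E_N$. Thus $1_{E_N}$ collects the whole row sum:

$$T_d1_{E_N}=q^{-d/2}b_d\quad\text{on }E_{N+d}.\tag{4}$$

The sets $E_{N+d}$ are disjoint, so

$$\|T1_{E_N}\|_2^2\ge\sum_{|d|\le N}q^{N+d}q^{-d}b_d^2=|E_N|\sum_db_d^2.\tag{5}$$

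**Comparison with $A(f)$.** Let $t_j=\sum_{n\ge j}a_n$. Expanding the squares gives $\sum_{j\ge0}t_j^2=A(f)$. Since $b$ is even, $\sum_db_d^2=\sum_{j\ge0}(b_j^2+b_{j+1}^2)$. By the definition of $b$, and since $1-1/q\ge\frac23$,

$$\tfrac23\,t_j\le b_j+b_{j+1}\le t_j\qquad(j\ge0).\tag{6}$$

Hence $\frac29t_j^2\le b_j^2+b_{j+1}^2\le t_j^2$. Summing over $j$ gives

$$\tfrac29A(f)\le\sum_db_d^2\le A(f).$$

Together with (1), (3) and (5), this proves Theorem 1. ∎

## 3. Further consequences of the row sums

In this section $f\ge0$ is radial, and $a_n$, $b_d$, $t_j$ are defined as above, with the value $+\infty$ allowed. In the proofs, monotone convergence again lets us assume $f_n=0$ for $n>N$.

### The exact norm

The first inequality in (3) is sharp.

**Theorem 2.** $\displaystyle W(f)^2=\sum_{d,e\in\mathbb Z}q^{-|d-e|/2}\,b_db_e.$

*Proof.* The inequality $\le$ is contained in (3). For the converse, take $E=E_N\cup\dots\cup E_M$ with $M$ large. Formula (4) remains valid with any larger integer in place of $N$. So $T_d1_E\ge q^{-d/2}b_d$ on $E_{N+d}\cup\dots\cup E_{M+d}$. For $-N\le d\le e\le N$ this gives

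$$\frac{\langle T_d1_E,T_e1_E\rangle}{|E|}\ge q^{-(d+e)/2}\,b_db_e\,\frac{q^{N+e}+\dots+q^{M+d}}{q^N+\dots+q^M}.$$

The last fraction tends to $q^d$ as $M\to\infty$, so the right side tends to $q^{-|d-e|/2}b_db_e$. Sum over all $d,e$ and use (1). ∎

For example, $W(\chi_1)^2=2(q+1)$.

### Other Lorentz spaces

Here $\asymp$ means comparability with constants depending only on $q$ and the Lorentz exponents.

**Theorem 3.** *Let $1\le s\le\infty$. Then*

$$\|\lambda(f)\|_{L^{2,s}\to L^{2,\infty}}\asymp\|(t_j)_{j\ge0}\|_{\ell^{s'}},\tag{7}$$

*and, for $1<p<2$,*

$$\|\lambda(f)\|_{L^{p,s}\to L^{p,\infty}}\asymp\|(q^{n/p}f_n)_{n\ge0}\|_{\ell^{s'}}.\tag{8}$$

*Proof.* We use textbook facts about Lorentz spaces [BS, Chapters 2 and 4]. Let $u^*$ be the decreasing rearrangement of $u$, and put $u^{**}(\tau)=\tau^{-1}\int_0^\tau u^*$. Then $u^{**}(\tau)$ is nonincreasing in $\tau$, subadditive in $u$, and at most $\min(\|u\|_\infty,\|u\|_1/\tau)$. For $1<p<\infty$, Lorentz duality states that

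$$\sup_{\|g\|_{p,s}\le1}\sum_x|u(x)g(x)|\asymp\bigl\|\tau^{1/p'}u^{**}(\tau)\bigr\|_{L^{s'}((0,\infty),\,d\tau/\tau)}.$$

Since $u^{**}$ is monotone, the right side is comparable to the $\ell^{s'}$ norm of the values of $\tau^{1/p'}u^{**}(\tau)$ along any two-sided geometric progression of ratio $q$. Arguing as in (1), we get

$$\|T\|_{L^{p,s}\to L^{p,\infty}}\asymp\sup_E\|\gamma^E\|_{\ell^{s'}(\mathbb Z)},\qquad\text{where }\ \gamma^E_m=q^{m/p'}(T1_E)^{**}(q^m|E|).$$

Put $\delta=1/p-1/2$ and $\beta_d=q^{-\delta d}b_d=q^{d/p'}q^{-d/2}b_d$. By (2),

$$\gamma^E_m\le q^{m/p'}\sum_dq^{-d/2}b_d\min(1,q^{d-m})=\sum_d\beta_d\min\bigl(q^{(m-d)/p'},\,q^{-(m-d)/p}\bigr).$$

The right side is the convolution of $\beta$ with a fixed summable sequence, so $\|\gamma^E\|_{s'}\le C\|\beta\|_{s'}$. Conversely, for $|d|\le N$, formula (4) shows that $T1_{E_N}\ge q^{-d/2}b_d$ on a set of size $q^d|E_N|$. Hence $\gamma^{E_N}_d\ge\beta_d$ for all $d$, and

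$$\|T\|_{L^{p,s}\to L^{p,\infty}}\asymp\|\beta\|_{s'}.$$

If $p=2$, then $\beta=b$, and (6) gives (7).

If $p<2$, then $\delta>0$. Put $v_n=q^{n/p}f_n=q^{\delta n}a_n$. For $n\ge0$,

$$\beta_n\le\beta_{-n},\qquad v_n\le\beta_{-n}\le\sum_{l\ge0}q^{-2\delta l}v_{n+2l}.$$

Thus $\|\beta\|_{s'}\asymp\|v\|_{s'}$, which is (8). ∎

**The other characterizations in [PS].** For radial $f\ge0$, $1<p<\infty$ and $1\le\sigma<\infty$, one has $\|f\|_{p,\sigma}\asymp\|(q^{n/p}f_n)\|_{\ell^\sigma}$; compare [P, Lemma 1]. Indeed, a sum of distinct terms of a geometric progression is comparable to its largest term, so

$$|\{f>\alpha\}|^{\sigma/p}\asymp\sum_{n:\,f_n>\alpha}q^{n\sigma/p}.$$

Integrating against $\alpha^{\sigma-1}\,d\alpha$ gives the claim. Now (7) with $s=1$ and (8) with $s=p$ read

$$\|\lambda(f)\|_{L^{2,1}\to L^{2,\infty}}\asymp\sum_nq^{n/2}f_n\asymp\|f\|_{2,1},\qquad\|\lambda(f)\|_{L^p\to L^{p,\infty}}\asymp\|f\|_{p,p'}\quad(1<p<2).$$

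These statements are Theorems 2–4 of [PS]. The upper bounds extend to complex $f$ by passing to $|f|$.

**The conjecture in [PS].** With the sign of the exponent of $q$ corrected as before, the conjecture says the following. For $1\le s\le2$, the operator $\lambda(f)$ maps $L^{2,s}$ to $L^{2,\infty}$ if and only if

$$\sum_{n,m}a_na_m\bigl(1+\min(n,m)^{1/s'}\bigr)<\infty.$$

By (7), the correct condition is $(t_j)\in\ell^{s'}$. The two conditions differ for $1<s\le2$. For $a_n=(n+1)^{-1-1/s'}$ the double sum converges, because $\min(n,m)\le\sqrt{nm}$. But $t_j\asymp(j+1)^{-1/s'}$, which is not in $\ell^{s'}$.

One might replace $1/s'$ by $2/s'$ in the conjecture, so that it agrees with Theorem 1 at $s=2$. For $1<s<2$ the condition then becomes $\sum_j(j+1)^{2/s'-1}t_j^2<\infty$. This is not necessary: the decreasing sequence $t_j=(j+2)^{-1/s'}(\log(j+2))^{-1/2}$ violates it and lies in $\ell^{s'}$.

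## References

[BS] C. Bennett and R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[CMS] M. Cowling, S. Meda and A. G. Setti, An overview of harmonic analysis on the group of isometries of a homogeneous tree, *Exposition. Math.* 16 (1998), 385–423.

[I] A. D. Ionescu, An endpoint estimate for the Kunze–Stein phenomenon and related maximal operators, *Ann. of Math.* 152 (2000), 259–275.

[NT] A. Naor and T. Tao, Random martingales and localization of maximal inequalities, *J. Funct. Anal.* 259 (2010), 731–779; arXiv:0912.1140.

[P] T. Pytlik, Radial convolutors on free groups, *Studia Math.* 78 (1984), 179–183.

[PS] T. Pytlik and R. Szwarc, Weak type radial convolution operators on free groups, *Studia Math.* 186 (2008), 77–86; arXiv:0704.1859.

[S] R. Szwarc, Convolution operators of weak type (2,2) which are not of strong type (2,2), *Proc. Amer. Math. Soc.* 87 (1983), 695–698.

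[V] A. Veca, The Kunze–Stein phenomenon on the isometry group of a tree, *Bull. Austral. Math. Soc.* 65 (2002), 153–174.
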